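\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Surplus Bound\\ for Partition-Based Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}

This paper gives a short proof of the main result of Holzman,
Kfir-Dahav, Monderer and Tennenholtz on bundling in combinatorial
auctions. Suppose that the goods are divided into $k$ parts of size at
most $\beta$, and that the buyers bid only on unions of parts. The
result states that the social surplus falls by a factor of at most
$\beta\cdot\max_j\min\{j,k/j\}$, and that this factor is attained for
infinitely many $k$. Our proof of the bound is one greedy pass over an
optimal allocation, largest bundle first. It needs no intersecting
families, fractional matchings or double counting, and it gives a
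somewhat sharper bound. We also give short proofs of the other two
theorems of that paper.

\section{Introduction}

In the auctions of Vickrey, Clarke and Groves
\cite{Vickrey,Clarke,Groves} a buyer can do no better than to report
his true valuation. With $m$ goods for sale, however, the report
consists of $2^m$ numbers. Holzman, Kfir-Dahav, Monderer and
Tennenholtz \cite{HKMT} showed that the Vickrey-Clarke (VC) auctions
have other ex post equilibria, in which the buyers bid only on a fixed
family of bundles, and they identified the families that can serve this
purpose.\footnote{Holzman and Monderer \cite{HM} proved that, with at
least three buyers, all ex post equilibria have this form. See
\cite{DFP} for a connection with simplified mechanisms.} One such
family consists of all unions of parts of a partition of the goods.
The result that they single out as their main one measures the surplus
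lost in this case. It consists of an upper bound and a theorem on its
tightness \cite[Theorems~3 and~4]{HKMT}.\footnote{Statement numbers in
\cite{HKMT} refer to the arXiv version.}

The only earlier proof of the full bound that we know is the original
one.\footnote{Qiu and Weinberg \cite{QW} obtain a better ratio for
comparable communication by combining many partitions. They too divide
the winners into groups greedily, but their theorem concerns a
different mechanism and does not bound the loss from a single
partition.} It has four steps. The bundles of an optimal allocation
are enlarged to unions of parts and split into the fewest possible
groups of disjoint bundles. Minimality is used to obtain a pairwise
intersecting family of index sets. This family is given a fractional
matching. Finally, the weight of the matching is estimated by two
double counts.

We keep from \cite{HKMT} the idea of grouping the enlarged bundles, and
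dispense with the minimal grouping and the three steps that follow it.
The buyers are taken in decreasing order of the number of goods that
they win, and each joins the first group in which he fits. A buyer with
many goods has few predecessors, and a buyer with few goods has few
rivals. Both facts come straight from the disjointness of the winning
bundles. They replace the two double counts, and they are the whole
proof.

The greedy rule is not new. Largest-first coloring, with an estimate of
this max-min form, is due to Welsh and Powell \cite{WP}, and Chang and
Lawler \cite{CL} color the edges of a hypergraph in decreasing order of
size. Playing large bundles against small ones is familiar from
approximation algorithms for auctions (see e.g.\ \cite{LOS}). The
closest combinatorial result that we know is that of Hor\'ak and Tuza
\cite{HT}: a union of $k$ cliques, each on at most $k$ vertices, has
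chromatic number at most $k^{3/2}$.\footnote{We take the statement from
\cite{KKKMO}. It corresponds to parts of size at most $k$, with
$\sqrt{k}$ in place of the finer factor $\varphi(k)$ defined below.}
Our contribution is the observation that the greedy rule, run on the
sizes of the winning bundles themselves, gives the exact bound of
\cite{HKMT} directly. None of the results just cited is used in the
proofs. The examples for tightness are those of \cite{HKMT}, and to
construct them we need only the existence of a field of each prime
power order.

Section~2 sets up the model. Section~3 proves the characterization of
bundling equilibria; the argument there is a condensed form of the one
in \cite{HKMT}. Section~4 proves the main result, using only the
definitions of the earlier sections, and then recovers the exact
formula of \cite{HKMT} for the loss.

\section{Combinatorial auctions and ex post equilibrium}

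A seller offers a set $A$ of $m\ge1$ goods to buyers $1,\ldots,n$. An
{\bf allocation} $\gamma$ gives the buyers pairwise disjoint bundles
$\gamma_i\subseteq A$, and leaves the other goods with the seller. A
{\bf valuation function} is a map $v_i:2^A\to\mathbb{R}$ with two
properties:
\begin{itemize}
\item {\bf Normalization}: $v_i(\emptyset)=0$.
\item {\bf Free disposal}: $v_i(B)\le v_i(C)$ whenever $B\subseteq C$.
\end{itemize}
For a bundle $B$, let $w_B$ be the valuation function with $w_B(C)=1$
if $\emptyset\ne B\subseteq C$, and $w_B(C)=0$ otherwise. For a profile
$v=(v_1,\ldots,v_n)$, the {\bf social surplus} of $\gamma$ and its
optimal value are
\[
S(v,\gamma)=\sum_i v_i(\gamma_i),\qquad
S_{max}(v)=\max_\gamma S(v,\gamma).
\]

A {\bf VC mechanism} receives a profile $u$ of reported valuation
functions and selects an allocation $\gamma$ that maximizes
$S(u,\cdot)$. Each way of breaking ties defines one such mechanism.
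Buyer $i$ is charged $g_i(u_{-i})-\sum_{h\ne i}u_h(\gamma_h)$, where
$g_i(u_{-i})$ is the maximum of $\sum_{h\ne i}u_h(\xi_h)$ over all
allocations $\xi$. If his true valuation function is $v_i$, then his
utility, value minus payment, is
\begin{equation}\label{utility}
S((v_i,u_{-i}),\gamma)-g_i(u_{-i}).
\end{equation}

A {\bf strategy} maps a buyer's valuation function to his report. A
profile of strategies is an {\bf ex post equilibrium} if, at every $v$,
no buyer gains by changing his report while the others follow their
strategies. It is {\bf individually rational} if it never gives a buyer
negative utility.

\section{Bundling equilibrium}

Let $\Sigma$ be a family of bundles with $\emptyset\in\Sigma$. A buyer
who bids only on $\Sigma$ reports
\[
v_i^\Sigma(B)=\max\{v_i(C):C\in\Sigma,\ C\subseteq B\}.
\]
Thus $v_i^\Sigma\le v_i$, with equality on $\Sigma$. The family
$\Sigma$ induces a {\bf bundling equilibrium} if these reports form an
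individually rational ex post equilibrium in every VC mechanism, for
every number of buyers.

\subsection{The families that induce an equilibrium}

Call $\Sigma$ a {\bf quasi field} if it contains the complement of each
of its members and the union of any two disjoint members.

\begin{theorem}[{\cite[Theorem 1]{HKMT}}]\label{quasi}
The families that induce a bundling equilibrium are exactly the quasi
fields.
\end{theorem}

\begin{proof}
{\bf Sufficiency:} Let $\Sigma$ be a quasi field, let $u=v^\Sigma$ be
the profile of reports, and let $\gamma$ be the selected allocation.
Fix a buyer $i$ and any allocation $\xi$. For each buyer $h\ne i$,
shrink $\xi_h$ to a bundle $\eta_h\in\Sigma$ with
$u_h(\eta_h)=u_h(\xi_h)$, and let $\eta_i$ consist of all the remaining
goods. Then $\xi_i\subseteq\eta_i\in\Sigma$, so
$v_i(\xi_i)\le u_i(\eta_i)$, and
\begin{equation}\label{chain}
S((v_i,u_{-i}),\xi)\le S(u,\eta)\le S(u,\gamma)
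\le S((v_i,u_{-i}),\gamma).
\end{equation}
By (\ref{utility}), no allocation that $i$ could bring about gives him
more utility than $\gamma$. Taking for $\xi$ an allocation that attains
$g_i(u_{-i})$ shows that his utility is nonnegative.

{\bf Necessity:} Let $B,C\in\Sigma$ be disjoint, possibly empty, and
put $D=A\setminus(B\cup C)$. It is enough to show that $D\in\Sigma$:
the case $C=\emptyset$ gives complements, and then $B\cup C$ is the
complement of $D$.

Suppose that $D\notin\Sigma$, so that $D\ne\emptyset$. Take
$v=(w_D,w_B,w_C)$, and let $e$ be the number of nonempty sets among
$B,C$. Buyers 2 and 3 report their true valuations, so $g_1=e$. Buyer 1
reports value 1 only on bundles that strictly contain $D$, and giving
him such a bundle costs buyer 2 or buyer 3 his unit of value. Hence the
reported surplus is at most $e$, and some VC mechanism selects
$(\emptyset,B,C)$. By (\ref{utility}), buyer 1 then has utility $0$,
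while reporting $w_D$ would give him $(e+1)-e=1$. So $\Sigma$ does not
induce a bundling equilibrium.
\end{proof}

\subsection{Equilibria generated by a partition}

Let $\pi=\{A_1,\ldots,A_k\}$ partition $A$ into nonempty sets, called
{\bf parts}. The family $\Sigma_\pi$ of all unions of parts, including
the empty union, is a quasi field. The equilibrium that it induces is
called {\bf partition-based}. A {\bf $\pi$-allocation} is an allocation
in which every buyer's bundle belongs to $\Sigma_\pi$, and $S_\pi(v)$
denotes the largest surplus of a $\pi$-allocation. This is the surplus
generated by the equilibrium.\footnote{With $\xi=\gamma$, all terms of
(\ref{chain}) are equal, so $v_i(\gamma_i)=u_i(\gamma_i)$ for each $i$.
The true surplus is therefore $S_{max}(u)$. Shrinking each bundle to a
member of $\Sigma_\pi$ of the same reported value shows that
$S_{max}(u)=S_\pi(v)$.}

\section{Surplus in partition-based equilibrium}

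With a partition into $k$ parts, a buyer communicates $2^k$ numbers
instead of $2^m$. The cost of this saving is measured by
\[
r_\pi=\sup\frac{S_{max}(v)}{S_\pi(v)},
\]
where the supremum is over all numbers of buyers and all profiles
$v\ne0$. The denominator is positive because $A\in\Sigma_\pi$.

\subsection{The upper bound and its tightness}

Put
\[
\varphi(k)=\max_{j=1,\ldots,k}\min\Big\{j,\frac kj\Big\}.
\]
Letting $j$ range over all positive integers does not change this
maximum, since $j=1$ contributes 1 and each $j>k$ contributes less. The
main result consists of the following two theorems.

\begin{theorem}[{\cite[Theorem 3]{HKMT}}]\label{upper}
If $\pi$ has $k$ parts and its largest part has $\beta$ goods, then
\[
r_\pi\le\beta\cdot\varphi(k).
\]
\end{theorem}

Since $\varphi(k)\le\sqrt k$, parts of equal size give
$r_\pi\le m/\sqrt k$.

\begin{theorem}[{\cite[Theorem 4]{HKMT}}]\label{tight}
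Let $q$ be $0$, $1$ or a prime power. If $\pi$ has $k=q^2+q+1$ parts,
each with $\beta=q+1$ goods, then
\[
r_\pi=\beta\cdot\varphi(k)=k.
\]
\end{theorem}

\subsection{Proofs of Theorems \ref{upper} and \ref{tight}}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $v$ and an optimal allocation $\gamma$. Ignore the buyers who get
nothing, and number the others so that
$|\gamma_1|\ge|\gamma_2|\ge\cdots$. Let $\bar\gamma_i$ be the union of
the parts that meet $\gamma_i$. Lay out copies $1,2,\ldots$ of the set
$A$. Serve the buyers in order, giving buyer $i$ the bundle
$\bar\gamma_i$ from the first copy in which all of it is still
available.

Consider buyer $i$, and put $j=|\gamma_i|$. Because the bundles of
$\gamma$ are disjoint:
\begin{itemize}
\item He has at most $m/j-1$ predecessors, since each of
$\gamma_1,\ldots,\gamma_i$ has at least $j$ goods.
\item At most $(\beta-1)j$ of his predecessors took a part that he
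needs. Indeed, if $h$ took such a part then $\gamma_h$ meets
$\bar\gamma_i\setminus\gamma_i$, a set of at most $\beta j-j$ goods.
\end{itemize}
Each predecessor drew on only one copy. So, as $m\le\beta k$, buyer $i$
is served from a copy whose number is at most
\begin{equation}\label{key}
\min\Big\{(\beta-1)j+1,\frac mj\Big\}
\le\beta\min\Big\{j,\frac kj\Big\}\le\beta\cdot\varphi(k).
\end{equation}
The bundles drawn from any one copy form a $\pi$-allocation, and so
they are worth at most $S_\pi(v)$ in total. By free disposal,
\[
S_{max}(v)\le\sum_i v_i(\bar\gamma_i)
\le\beta\cdot\varphi(k)\cdot S_\pi(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
We have $\beta j<k$ for $j\le q$, and $\beta k/j\le k$ for $j\ge q+1$.
Hence $r_\pi\le\beta\cdot\varphi(k)\le k$ by Theorem~\ref{upper}.

For the reverse inequality, it is enough to deal disjoint nonempty
bundles $B_1,\ldots,B_k$ to $k$ buyers so that any two of the bundles
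meet a common part. For then the profile $v_i=w_{B_i}$ has
$S_{max}(v)=k$, while $S_\pi(v)=1$, because two buyers with positive
value in a $\pi$-allocation would both own their common part.

If $q=0$, deal the single good to the single buyer. If $q=1$, divide
each of the three parts between a different pair of the three buyers.
If $q$ is a prime power, use the projective plane over $\mathbb{F}_q$,
as follows. Label the buyers, and also the parts, by the
$(q^3-1)/(q-1)=k$ one-dimensional subspaces of $\mathbb{F}_q^3$. For a
part $y$, the equation $x_1y_1+x_2y_2+x_3y_3=0$ defines a
two-dimensional subspace, so it holds for exactly $q+1$ buyers $x$.
Deal one good of the part to each of them. Any two buyers receive goods
from a common part, because two homogeneous linear equations in
$y_1,y_2,y_3$ have a nonzero solution.
\end{proof}

\subsection{More on the greedy rule}

The proof of the main result is now complete. The same procedure has
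two further consequences.

\medskip
\noindent{\bf Remark 1}
Stopping at the left-hand side of (\ref{key}) gives the sharper
estimate
\begin{equation}\label{sharp}
r_\pi\le\max_{j=1,\ldots,m}
\min\Big\{(\beta-1)j+1,\Big\lfloor\frac mj\Big\rfloor\Big\}.
\end{equation}
For the partition into singletons this is the true value 1, whereas
Theorem~\ref{upper} gives $\varphi(m)$. Separating $j=1$ from $j\ge2$
gives $r_\pi\le\max\{\beta,\lfloor m/2\rfloor\}$ for every partition.
For $k\le3$ this is the exact value found in
\cite[Proposition~1]{HKMT}.

\medskip
\noindent{\bf Example 1}

Let $s\ge2$, and let $\pi$ have $k=\binom s2$ parts of two goods each,
so that $m=s(s-1)$. Then (\ref{sharp}) gives $r_\pi\le s$. Take $s$
buyers and divide each part between a different pair of them. As in the
proof of Theorem~\ref{tight}, this shows that $r_\pi\ge s$. So
(\ref{sharp}) is exact here, while the bound $2\varphi(k)$ of
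Theorem~\ref{upper} is asymptotic to $\sqrt2\,s$.

\medskip
The original proof of Theorem~\ref{upper} starts from an exact formula
for $r_\pi$. We did not need that formula, but it can be read off from
the copies. Following \cite{HKMT}, call a list $H_1,\ldots,H_s$ of
nonempty subsets of $\{1,\ldots,k\}$ {\bf feasible} if any two of its
members intersect and each index $l$ lies in at most $|A_l|$ of them.
Repetitions are allowed.

\begin{proposition}[{\cite[Theorem 2]{HKMT}}]
The ratio $r_\pi$ equals the greatest length of a feasible list.
\end{proposition}

\begin{proof}
Given $v\ne0$, serve the buyers as in the proof of
Theorem~\ref{upper}. If copies $1,\ldots,s$ are used, then
$S_{max}(v)\le s\,S_\pi(v)$. Let $H_t$ be the set of indices of the
parts taken from copy $t$. For $t<t'$, a buyer served from copy $t'$
found one of his parts missing from copy $t$, so $H_t$ meets $H_{t'}$.
The part $A_l$ is taken only by buyers $i$ for whom $\gamma_i$ meets
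$A_l$, and there are at most $|A_l|$ of them. So the list is feasible.

Conversely, given a feasible list of length $s$, take $s$ buyers, and
for each $l$ deal distinct goods of $A_l$ to the buyers $t$ with
$l\in H_t$. The resulting bundles are disjoint and nonempty, and any
two meet a common part. As in the proof of Theorem~\ref{tight},
$r_\pi\ge s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} W.~I. Chang and E.~L. Lawler. Edge coloring of hypergraphs
and a conjecture of Erd\H{o}s, Faber, Lov\'asz. {\em Combinatorica},
8:293--295, 1988.

\bibitem{Clarke} E.~H. Clarke. Multipart pricing of public goods.
{\em Public Choice}, 11:17--33, 1971.

\bibitem{DFP} P.~D\"utting, F.~Fischer and D.~C. Parkes.
Simplicity-expressiveness tradeoffs in mechanism design.
arXiv:1102.3632, 2011.

\bibitem{Groves} T.~Groves. Incentives in teams. {\em Econometrica},
41:617--631, 1973.

\bibitem{HKMT} R.~Holzman, N.~Kfir-Dahav, D.~Monderer and
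M.~Tennenholtz. Bundling equilibrium in combinatorial auctions.
{\em Games and Economic Behavior}, 47:104--123, 2004. arXiv:cs/0201010.

\bibitem{HM} R.~Holzman and D.~Monderer. Characterization of ex post
equilibrium in the VCG combinatorial auctions. {\em Games and Economic
Behavior}, 47:87--103, 2004.

\bibitem{HT} P.~Hor\'ak and Zs.~Tuza. A coloring problem related to the
Erd\H{o}s--Faber--Lov\'asz conjecture. {\em Journal of Combinatorial
Theory, Series B}, 50:321--322, 1990.

\bibitem{KKKMO} D.~Y. Kang, T.~Kelly, D.~K\"uhn, A.~Methuku and
D.~Osthus. Solution to a problem of Erd\H{o}s on the chromatic index of
hypergraphs with bounded codegree. arXiv:2110.06181, 2021.

\bibitem{LOS} D.~Lehmann, L.~I. O'Callaghan and Y.~Shoham. Truth
revelation in approximately efficient combinatorial auctions.
{\em Journal of the ACM}, 49:577--602, 2002.

\bibitem{QW} F.~V. Qiu and S.~M. Weinberg. Settling the communication
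complexity of VCG-based mechanisms for all approximation guarantees.
arXiv:2404.00831, 2024.

\bibitem{Vickrey} W.~Vickrey. Counterspeculation, auctions, and
competitive sealed tenders. {\em Journal of Finance}, 16:8--37, 1961.

\bibitem{WP} D.~J.~A. Welsh and M.~B. Powell. An upper bound for the
chromatic number of a graph and its application to timetabling
problems. {\em The Computer Journal}, 10:85--86, 1967.

\end{thebibliography}

\end{document}
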